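\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vW}{v_\mathrm{W}}
\newcommand{\vS}{v_\mathrm{S}}
\newcommand{\vE}{v_\mathrm{E}}
\newcommand{\vN}{v_\mathrm{N}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Extending Partial Rectangular Duals with Given Contact Orientations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Extending Partial Rectangular Duals: A Short Proof}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A rectangular dual represents a plane graph as the contact graph of
rectangles that tile a rectangle. A regular edge labeling (REL)
prescribes the orientations of the contacts. Chaplick, Kindermann,
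Klawitter, Rutter, and Wolff showed that, given a REL and some of the
rectangles, one can find the remaining rectangles in linear time
whenever they exist.

We give a short and self-contained proof of this theorem. It rests on
two identities. The first, a cancellation of signed corners, shows that
rectangles having the prescribed contacts inside a frame always form a
rectangular dual. The second shows that all missing coordinates can be
taken from one interpolation formula. The proof uses neither linear
programs, nor planar st-graphs and their duals, nor the algorithm of
Kant and He.
\end{abstract}

\section{Introduction}

In a \emph{geometric representation} of a graph, vertices are drawn as
objects of some fixed kind, and edges are encoded by intersections,
contacts, or visibilities. The \emph{partial representation extension
problem} is to complete such a representation when some of the objects
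have already been placed. It can be solved efficiently for interval
graphs~\cite{KKOSV17} and circle graphs~\cite{CFK19}, but it is NP-hard
for several kinds of contact representations~\cite{CDKMS14} and for
bar-visibility representations~\cite{CGGKL18}.

\paragraph{Rectangular duals.}
All our rectangles are closed and axis-parallel and have positive width
and height. Two rectangles \emph{touch} if their intersection is a
segment of positive length. Rectangles \emph{tile} a set if their union
is this set and their interiors are disjoint. A \emph{rectangular dual}
of a graph~$G$ assigns a rectangle $\cR(v)$ to each vertex~$v$ so that
the rectangles tile a rectangle, no point lies in four of them, and two
of them intersect exactly when their vertices are adjacent.

As usual~\cite{KK85,CKKRW21}, $G$ is a \emph{properly-triangulated
planar (PTP)} graph: it is plane, its inner faces are triangles, it has
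no separating triangle, and its outer face is bounded by a 4-cycle
$\vW\vS\vE\vN$. The vertices and edges of this cycle are \emph{outer},
and all others are \emph{inner}.

\paragraph{Regular edge labelings.}
A \emph{regular edge labeling (REL)}~\cite{He93,KH97} directs the inner
edges of~$G$ and colors them red or blue, subject to two rules.
\begin{enumerate}[label=(\arabic*)]
\item\label{rel:outer} Inner edges are red and outgoing at~$\vW$, blue
  and outgoing at~$\vS$, red and incoming at~$\vE$, and blue and
  incoming at~$\vN$.
\item\label{rel:inner} Going once counterclockwise around an inner
  vertex, we meet red incoming edges, then blue incoming edges, then
  red outgoing edges, and then blue outgoing edges, at least one of
  each kind.
\end{enumerate}
A rectangular dual~$\cR$ \emph{realizes} the REL if $\cR(u)$ touches
$\cR(v)$ from the left for every red edge $(u,v)$, and from below for
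every blue edge $(u,v)$. The algorithm of Kant and He~\cite{He93,KH97}
realizes any given REL in linear time. It turns the two color classes
into planar st-graphs and reads the coordinates off longest paths in
their dual graphs.

\paragraph{Partial rectangular duals.}
A \emph{partial rectangular dual}~$\cP$ prescribes a rectangle $\cP(u)$
for each vertex~$u$ in some set of \emph{fixed} vertices. A rectangular
dual~$\cR$ \emph{extends}~$\cP$ if $\cR(u)=\cP(u)$ for all fixed~$u$.

Chaplick, Kindermann, Klawitter, Rutter, and Wolff~\cite{CKKRW21} solved
the extension problem with a given REL in linear time. They cut the
uncovered area into strips, characterize extendability by systems of
boundary paths for the strips, and compute a compressed form of such a
system. They then fill its faces with the algorithm of Kant and He. They
also give a slower solution by a linear program, in which widths and
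overlaps are at least a suitably chosen $\varepsilon>0$. Together with
Felsner~\cite{CFKKRW22}, they later obtained a simple linear-time
algorithm, which is based on a linear program and extends the algorithm
of Kant and He. That paper is the work closest to ours.

\paragraph{Contribution and outline.}
We reprove the result from the definitions alone. From the two papers
above we take the strategy of solving constraints on the coordinates.
Our constraints are essentially those of the linear program
in~\cite{CKKRW21}, with strict inequalities in place of~$\varepsilon$.
The strategy poses two tasks, and we simplify both.\footnote{Our
comparison with~\cite{CFKKRW22} refers to its method as described in its
abstract, not to the details of its proofs.}

The first task is to show that every solution of the constraints is a
rectangular dual, although the constraints say nothing about
non-adjacent inner vertices. We do this without any global structure
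theory of RELs: each face of~$G$ forces a T-junction, and the two corners
at a T-junction cancel; see Section~\ref{sec:char}. Counting corners is a
folklore tool for rectangle tilings; see, for example,
Wagon~\cite{Wag87}.

The second task is to solve the constraints. Here we need neither a value
of~$\varepsilon$ nor path lengths. Each coordinate is a weighted average
of its obvious lower and upper bounds; see Section~\ref{sec:alg}. This
average is a finite version of a formula of Chebotarev~\cite{Che22} for
extending utility functions. The task of extending a partial numbering of
an acyclic digraph also arises for bar-visibility
representations~\cite{CGGKL18}.

Comparisons and arithmetic operations on coordinates are assumed to take
constant time. We prove the following theorem.

\begin{theorem}[Chaplick et al.~\cite{CKKRW21}]\label{thm:main}
Given an $n$-vertex PTP graph~$G$, a REL of~$G$, and a partial
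rectangular dual~$\cP$, one can decide in $\Oh(n)$ time whether some
rectangular dual of~$G$ realizes the REL and extends~$\cP$. If so, one
can compute such a rectangular dual in $\Oh(n)$ time.
\end{theorem}

\section{Characterization}
\label{sec:char}

In this section, we describe all realizations of a REL by equations and
strict inequalities. We assume that $G$ has an inner vertex. Then the
outer cycle has no chord, since a chord would create a separating
triangle.

Write $\cR(v)=[l(v),r(v)]\times[b(v),t(v)]$, and consider the following
conditions.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{c:size} For every vertex $v$: \ $l(v)<r(v)$ and $b(v)<t(v)$.
\item\label{c:red} For every red edge $(u,v)$: \ $r(u)=l(v)$,
  $b(u)<t(v)$, and $b(v)<t(u)$.
\item\label{c:blue} For every blue edge $(u,v)$: \ $t(u)=b(v)$,
  $l(u)<r(v)$, and $l(v)<r(u)$.
\item\label{c:frame} We have $r(\vW)<l(\vE)$ and $t(\vS)<b(\vN)$. At the
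  lower left corner,
  \begin{align*}
    \text{either}\quad & l(\vS)=l(\vW) \text{ and } b(\vW)=t(\vS),\\
    \text{or}\quad     & l(\vS)=r(\vW) \text{ and } b(\vW)=b(\vS),
  \end{align*}
  and the mirrored alternatives hold at the other three corners.
\end{enumerate}
Conditions \ref{c:size}--\ref{c:blue} say that each inner edge is a
contact of the prescribed orientation. Condition~\ref{c:frame} says that
the outer rectangles form a \emph{frame} around
\[
  B=[r(\vW),l(\vE)]\times[t(\vS),b(\vN)];
\]
see Fig.~\ref{fig}(a). Thus each outer rectangle meets~$B$ in a whole
side of~$B$, consecutive ones touch, opposite ones are disjoint, and
together with~$B$ they tile a rectangle. The four choices
in~\ref{c:frame} specify which outer rectangles own the corners of this
rectangle. They give 16 \emph{types} of frames.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.85]
  \draw[fill=black!10] (0,0) rectangle (3.3,0.6);
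  \draw[fill=black!10] (3.3,0) rectangle (4.1,2.4);
  \draw[fill=black!10] (0.8,2.4) rectangle (4.1,3);
  \draw[fill=black!10] (0,0.6) rectangle (0.8,3);
  \node at (1.65,0.3) {$\vS$};
  \node at (3.7,1.2) {$\vE$};
  \node at (2.45,2.7) {$\vN$};
  \node at (0.4,1.8) {$\vW$};
  \node at (2.05,1.5) {$B$};
  \node at (-0.6,2.8) {(a)};
  \begin{scope}[xshift=6.5cm]
    \draw[fill=black!10] (0,0) rectangle (4,1.2);
    \draw[fill=black!10] (0.4,1.2) rectangle (2,3);
    \draw[fill=black!10] (2,1.2) rectangle (3.6,2.6);
    \fill (2,1.2) circle (2pt);
    \node[below] at (2,1.2) {$p_f$};
    \node at (1.72,1.48) {$-$};
    \node at (2.28,1.48) {$+$};
    \node at (-0.4,2.8) {(b)};
  \end{scope}
\end{tikzpicture}
\caption{(a)~One of the 16 types of frames. (b)~The two corners at a
T-junction have opposite signs.}
\label{fig}
\end{figure}

\begin{theorem}\label{thm:char}
The map $\cR$ is a rectangular dual of~$G$ that realizes the REL if and
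only if it satisfies \ref{c:size}--\ref{c:frame}.
\end{theorem}

\begin{proof}
A rectangular dual that realizes the REL satisfies
\ref{c:size}--\ref{c:blue} by definition. If we follow red edges
backwards from an inner vertex~$v$, then $l$ decreases until we
reach~$\vW$. Hence $l(v)\ge r(\vW)$ and, by symmetry, all inner
rectangles lie in~$B$. The lines through the sides of~$B$ cut the tiled
rectangle into $3\times3$ cells, with $\cR(\vW)$ confined to the left
column, $\cR(\vS)$ to the bottom row, and so on. Each outer rectangle
must therefore cover the middle cell on its side. If it contains a corner
of the tiled rectangle, then it also covers the whole cell at that
corner. This gives~\ref{c:frame}.

Conversely, assume \ref{c:size}--\ref{c:frame}. Then the rectangles of
adjacent vertices touch.

\smallskip\noindent\emph{Faces are T-junctions.}
Let $f$ be an inner face. Its three rectangles touch pairwise. Since
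pairwise intersecting intervals have a common point, the rectangles have
a common point~$p_f$. Near~$p_f$, each of them fills one quadrant or two
adjacent quadrants, and no quadrant is filled twice. If each filled only
one, then two of them would lie in opposite quadrants and would not
touch. So one fills two quadrants, and the other two have corners
at~$p_f$ in the remaining two quadrants; see Fig.~\ref{fig}(b). Together
they cover a neighborhood of~$p_f$.

A rectangle of~$f$ has a corner at~$p_f$ exactly when its contacts with
the other two are perpendicular. We assign this corner to~$f$. By
rule~\ref{rel:inner}, the contacts of an inner rectangle, in the cyclic
order of the edges, run along its left, bottom, right, and top side.
Hence each corner of an inner rectangle is assigned to exactly one face.

\smallskip\noindent\emph{Corners cancel.}
For $p=(x,y)$, let $Q_p$ be the indicator function of
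$[x,\infty)\times[y,\infty)$. The indicator function of
$[l,r)\times[b,t)$ is a signed sum over the four corners, namely
\[
  Q_{(l,b)}-Q_{(r,b)}+Q_{(r,t)}-Q_{(l,t)}.
\]
Add up these expressions for all inner rectangles, and group the terms by
faces.

Suppose that a face~$f$ has at most one outer vertex. By
rule~\ref{rel:outer}, the two contacts of such a vertex in~$f$ are
parallel, so both corners at~$p_f$ belong to inner rectangles. As they
lie in adjacent quadrants, they have opposite signs and cancel. Only the
four inner faces at the outer edges remain. The face $\vW\vS v$
contributes the lower left corner $(r(\vW),t(\vS))$ of~$\cR(v)$, which is
the lower left corner of~$B$. Likewise, the other three faces contribute
the other three corners of~$B$.

So the indicator functions of the half-open inner rectangles add up to
that of the half-open version of~$B$. This means that the inner
rectangles tile~$B$. Together with the frame, they tile a rectangle.

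\smallskip\noindent\emph{There are no further contacts.}
The three rectangles of a face~$f$ cover a neighborhood of~$p_f$, so no
other rectangle of the tiling contains~$p_f$. Therefore:
\begin{quote}
$(*)$ A corner of an inner rectangle lies in exactly three rectangles,
and their vertices are pairwise adjacent.
\end{quote}
If two inner rectangles intersect, then their intersection contains a
corner of one of them. If an inner and an outer rectangle intersect, then
their intersection is a whole side of the inner one. In both cases, the
vertices are adjacent by~$(*)$. Non-adjacent outer rectangles are
disjoint by~\ref{c:frame}. Finally, four rectangles with a common point
would all have a corner there, and one of them would be inner,
contradicting~$(*)$.
\qed
\end{proof}

\section{Linear-Time Algorithm}
\label{sec:alg}

It remains to solve the constraints, which requires no geometry. An
\emph{order system} is a finite set of constraints of the forms $z=z'$,
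$z<z'$, and $z=c$, where $z$ and $z'$ are real variables and $c$ is a
constant.

\begin{lemma}\label{lem:order}
In linear time, one can find a solution of a given order system or report
that there is none.
\end{lemma}

\begin{proof}
Merge each connected component of the equations $z=z'$ into one variable,
and regard each inequality $z<z'$ as an arc from $z$ to~$z'$. If some
variable has two different constants, or if there is a directed cycle
(possibly a loop), then there is no solution. Otherwise, let
$z_1,\dots,z_k$ be the variables in topological order.

Choose $m<M$ such that all constants lie strictly between $m$ and~$M$.
Let $\lo_i$ be the largest constant of a variable from which $z_i$ is
reachable, or $m$ if there is none. Let $\hi_i$ be the smallest constant
of a variable reachable from~$z_i$, or $M$ if there is none. Here every
variable is reachable from itself. One forward pass and one backward pass
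through the topological order compute these numbers.

Suppose that $\lo_i\ge\hi_j$ for some arc $(z_i,z_j)$. Then both numbers
are constants of the system, and a chain of strict inequalities demands
that the first be smaller than the second. So there is no solution.
Otherwise, we output
\[
  z_i=\frac{(k-i)\,\lo_i+i\,\hi_i}{k}\qquad\text{for } i=1,\dots,k.
\]
For every arc $(z_i,z_j)$, we have $i<j$, $\lo_i\le\lo_j$,
$\hi_i\le\hi_j$, and $\lo_i<\hi_j$. Hence
\[
  k(z_j-z_i)=(k-j)(\lo_j-\lo_i)+i\,(\hi_j-\hi_i)+(j-i)(\hi_j-\lo_i)>0 .
\]
If $z_j$ has the constant~$c$, then $\lo_i<\hi_j\le c$ for every arc
$(z_i,z_j)$, and so $\lo_j=c$. By symmetry, $\hi_j=c$. Thus $z_j=c$.
\qed
\end{proof}

The main result now follows.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $n\ge5$. For each of the 16 types of frames, take
\ref{c:size}--\ref{c:frame} and the equations that give the fixed
rectangles their prescribed coordinates. This is an order system, and it
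has size $\Oh(n)$ because $G$ is planar. By Theorem~\ref{thm:char}, the
solutions of the 16 systems are exactly the rectangular duals that
realize the REL and extend~$\cP$. We apply Lemma~\ref{lem:order} to each
system.

For $n=4$, we instead apply the lemma to each of the constantly many
orderings (with ties) of the coordinates that describe a realization of
the REL, again together with the prescribed coordinates.
\qed
\end{proof}

\section{Concluding Remarks}

We have derived the linear-time extension theorem from a local analysis
of one triangle and an interpolation formula. The proof never needs to
know that the color classes of a REL are acyclic, or even that a REL can
be realized, since a cycle of inequalities would just certify a
no-instance. If the orientations of the four outer contacts are
prescribed as well, one uses only the corresponding type of frame.

The numbers involved stay small. For integer input, we can choose $m$ and
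$M$ at distance~$1$ from the range of the prescribed coordinates. All
output coordinates are then multiples of $1/k$ in $[m,M]$, where
$k\le4n$. They need only $\Oh(\log n)$ more bits than the input
coordinates.

Our argument depends on the REL being given. It does not address the
extension problem without a REL, which was posed in~\cite{CKKRW21}.

\end{document}
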